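\documentclass[10pt,bibliography=totocnumbered]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=25mm, right=25mm, top=25mm, bottom=20mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{remark}[prop]{Remark}
\newtheorem{mythm}[prop]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\dr}{\frac{\diff r}{r}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{The Parabolic Harnack Inequality is a Non-local Curvature Condition}
\author{Claude}
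\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\Delta$ generate a diffusion with Gaussian or sub-Gaussian heat kernel upper bounds on a doubling geodesic space. We prove that $\Delta$ satisfies the parabolic Harnack inequality if and only if $-(-\Delta)^s$ satisfies the Bakry-\'Emery inequality $CD(0,\infty)$ for some, and then for all small, $s>0$. The same equivalence holds for the condition $CD_\Upsilon(0,\infty)$, for the entropic curvature-dimension inequality with finite dimension, and for the non-local Li-Yau inequality.
\end{abstract}

\section{Introduction}

Nonnegative Ricci curvature is a classical source of Harnack inequalities. In the language of Bakry and \'Emery \cite{BE,BGL}, a Markov generator $\cL$ satisfies the curvature-dimension inequality $CD(\kappa,N)$ if $\Gamma_2(f)\ge\kappa\Gamma(f)+\frac1N(\cL f)^2$, where
\[
\Gamma(f,g)=\tfrac12\big(\cL(fg)-f\cL g-g\cL f\big),\qquad \Gamma(f)=\Gamma(f,f),\qquad \Gamma_2(f)=\tfrac12\cL\Gamma(f)-\Gamma(f,\cL f).
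\]
For diffusions, $CD(0,N)$ gives the Li-Yau inequality and hence the parabolic Harnack inequality \cite{LY}. This implication is far from reversible. By the theorem of Grigor'yan \cite{Gri91} and Saloff-Coste \cite{SC}, the Harnack inequality survives a bounded measurable change of the coefficients, which destroys curvature bounds. It also holds on many fractals, and on the Heisenberg group, where no Ricci lower bound is available \cite{Jui}.

Garofalo \cite{Gar} asked whether the route from curvature to Li-Yau and Harnack inequalities is open to the fractional Laplacian. Spener, Weber and Zacher \cite{SWZ} found an obstruction. On $\R^d$ this operator satisfies $CD(0,\infty)$, but it satisfies no inequality $CD(\kappa,N)$ with finite $N$. A Li-Yau inequality on $\R^d$ was later derived from heat kernel estimates instead \cite{WZ23}, see also the survey \cite{Zac}. This leaves the question of what the curvature of a fractional Laplacian has to do with Harnack inequalities.

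In this paper we show that, in the presence of heat kernel upper bounds, the two are \emph{equivalent}. Nonnegative curvature of some fractional power of $\Delta$ is precisely the parabolic Harnack inequality for $\Delta$.\\

We work under the following assumption.
\begin{itemize}
\item[(U)] $(E,d)$ is a complete geodesic space with more than one point. The Borel measure $\mu$ is doubling, that is, $V(x,r)=\mu(B(x,r))$ satisfies $0<V(x,2r)\le CV(x,r)<\infty$. The operator $\Delta$ generates a conservative, strongly local, regular Dirichlet form on $L^2(\mu)$. For some $\beta\ge2$, the semigroup $P_t=e^{t\Delta}$ has a continuous kernel with
\[
p_t(x,y)\le\frac{C}{V(x,t^{1/\beta})}\exp\Big(-c\big(d(x,y)^\beta/t\big)^{\frac1{\beta-1}}\Big).
\]
\end{itemize}
On a complete noncompact manifold, (U) with $\beta=2$ is equivalent to the relative Faber-Krahn inequality \cite{Gri94}. The \emph{parabolic Harnack inequality} (PHI) asks that
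\[
\sup_{(r^\beta,2r^\beta)\times B(x,r)}u\le C\inf_{(3r^\beta,4r^\beta)\times B(x,r)}u
\]
for all $x,r$ and all bounded solutions $u\ge0$ of $\partial_tu=\Delta u$ on $(0,4r^\beta)\times B(x,2r)$. Doubling and the heat kernel properties in (U) are necessary for PHI \cite{BGK}. They are not sufficient, as the connected sum of two copies of $\R^3$ shows.

For $s\in(0,1)$, the fractional Laplacian $\cL=-(-\Delta)^s$ has a jump kernel $J(x,y)$, which is a constant multiple of $\int_0^\infty p_t(x,y)t^{-1-s}\diff t$. We put $Q_t=e^{t\cL}$ and write $\diff x$ for $\diff\mu(x)$. With $\Upsilon(a)=e^a-1-a$ and the logarithmic mean $\theta(p,q)=\int_0^1p^aq^{1-a}\diff a$, we consider
\begin{gather*}
\Gamma(f)(x)=\frac12\int\big(f(y)-f(x)\big)^2J(x,y)\diff y,\qquad
\Psi_\Upsilon(f)(x)=\int\Upsilon\big(f(y)-f(x)\big)J(x,y)\diff y,\\
\cA(\rho,f)=\frac12\iint\theta\big(\rho(x),\rho(y)\big)\big(f(y)-f(x)\big)^2J(x,y)\diff x\diff y.
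\end{gather*}
Let $\cF$ be the algebra of bounded $f\in L^2$ with $\Gamma(f)\in L^1$. Let $\cF_+$ consist of those $u\in\R+\cF$ which are bounded below by a positive constant.

In the absence of a chain rule there are several different notions of curvature. We state three of them in their semigroup form, together with the Li-Yau inequality:
\begin{align}
&CD(0,\infty): &&\Gamma(Q_tf)\le Q_t\Gamma(f),\label{eq:BE}\\
&CD_\Upsilon(0,\infty): &&Q_tu\,\Psi_\Upsilon(\log Q_tu)\le Q_t\big(u\,\Psi_\Upsilon(\log u)\big),\label{eq:Ups}\\
&CD^e(0,N): &&\cA(\rho,Q_tf)+\frac{2t}{N}\Big(\int\rho\,\cL Q_tf\diff\mu\Big)^2\le\cA(Q_t\rho,f),\label{eq:Ent}\\
&\text{Li-Yau}: &&\Psi_\Upsilon(\log Q_tu)-\partial_t\log Q_tu\le \frac Ct.\label{eq:LY}
\end{align}
They are required for all $t>0$, $f\in\cF$, $u\in\cF_+$ and all bounded probability densities $\rho$. Inequalities between functions are meant almost everywhere. Condition \eqref{eq:Ups} is due to Weber and Zacher \cite{WZ21}, and \eqref{eq:LY} is the form of the Li-Yau inequality used in \cite{WZ23}. Condition \eqref{eq:Ent} is the gradient estimate corresponding to the bound $\operatorname{Hess}\operatorname{Ent}\ge\frac1N(\mathrm{d}\operatorname{Ent})^2$ of Erbar, Kuwada and Sturm \cite{EKS}, taken in the non-local transport geometry of \cite{Erb,EM,Mie}.

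\begin{mythm}\label{thm:main}
Under assumption \textup{(U)} the following statements are equivalent.
\begin{itemize}
\item[(i)] $\Delta$ satisfies the parabolic Harnack inequality.
\item[(ii)] $-(-\Delta)^s$ satisfies $CD(0,\infty)$ for some $s\in(0,1)$.
\item[(iii)] $-(-\Delta)^s$ satisfies $CD_\Upsilon(0,\infty)$ for some $s\in(0,1)$.
\item[(iv)] $-(-\Delta)^s$ satisfies $CD^e(0,N)$ for some $s\in(0,1)$ and some finite $N$.
\item[(v)] $-(-\Delta)^s$ satisfies the Li-Yau inequality for some $s\in(0,1)$.
\end{itemize}
In this case there is $s_0>0$, depending only on the constants in \textup{(U)} and PHI, such that \eqref{eq:BE}--\eqref{eq:LY} hold for every $s\le s_0$, with $N$ and $C$ depending on $s$. For these $s$ one also has $\Gamma_2(f)(x)\ge0$ for all bounded Lipschitz functions $f$ and all $x\in E$.
\end{mythm}

Theorem \ref{thm:main} is obtained by combining Theorem \ref{thm:forward}, Proposition \ref{prop:LY} and Theorem \ref{thm:converse}.\\

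Note that \eqref{eq:BE}--\eqref{eq:Ent} carry no multiplicative constant on the right, although PHI is a statement up to constants. These exact inequalities thus hold for small powers of uniformly elliptic operators in divergence form with measurable symmetric coefficients, of sub-Laplacians on Lie groups of polynomial growth, and of the Laplacians on the Sierpi\'nski gasket and carpet. On the connected sum of two copies of $\R^3$, in contrast, no fractional power has nonnegative curvature. For compact spaces with PHI, and so for every closed manifold, the curvature is even strictly positive (Remark \ref{rem:positive}). On Heisenberg groups of any dimension, $\Gamma_2\ge0$ holds in the explicit range $s\le\frac17$ (Proposition \ref{prop:Carnot}).

Some restriction on $s$ is necessary (Remark \ref{rem:sharp}). Moreover, (U) cannot be dropped, since the Ornstein-Uhlenbeck operator satisfies (ii) but not (i). By \cite{SWZ}, the dimension in (ii) cannot be finite. The finite dimension in (iv) is compatible with this, because its dimension term is averaged against $\rho$.

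The closest earlier results rely on translation invariance or on a curvature bound for $\Delta$ itself. Erbar \cite{Erb} proved displacement convexity of the entropy for translation invariant kernels on $\R^d$. He asked for non-homogeneous kernels with this property, and for examples with strictly positive curvature. We obtain both at the level of gradient estimates, and do not discuss transport geodesics here. For the fractional Laplacian on $\R^d$, the condition $CD_\Upsilon(0,\infty)$ is treated in \cite{WZ21}. It is known that $\Gamma_2\ge0$ passes from a generator to its fractional powers \cite[Section 2.2]{FMS}. Caselli and Gennaioli \cite{CG} prove a fractional Bochner formula involving the Ricci tensor.\\

The proof rests on a comparison of two rates. Put $\alpha=s\beta$. With a suitable normalisation, two points at distance $r$ can jump to a common point at a rate of order at least $r^{-\alpha}/\alpha$, because all larger scales contribute. This produces positive curvature. To control the negative part we write the Bochner forms as integrals over triangles, a device which Erbar, Maas and Tetali \cite{EMT} used for certain homogeneous graphs. A triangle contributes a nonnegative amount if its two smaller jump rates are equal. Thanks to the H\"older continuity of the heat kernel, the total deviation from this situation is only of order $r^{-\alpha}$. The positive part therefore wins for small $\alpha$.

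The finite dimension is extracted from the remaining positive terms, by a Littlewood-Paley argument on the level sets of $\rho$. For the converse, we deduce from curvature that $P_tf$ is H\"older continuous in an averaged sense. A counting argument along geodesics then makes this estimate pointwise.

\section{Gamma Calculus and Fractional Powers}

We assume (U) throughout. We write $a\lesssim b$ if $a\le Cb$ with a constant depending only on the constants in (U) and, where it is assumed, PHI. Since $\mu$ is doubling and $E$ is connected, there are $0<n'\le n$ such that
\begin{equation}\label{eq:vol}
\frac{V(x,R)}{V(x,r)}\lesssim\Big(\frac Rr\Big)^{n}\quad(r\le R),\qquad
\frac{V(x,R)}{V(x,r)}\gtrsim\Big(\frac Rr\Big)^{n'}\quad(r\le R\le\diam E).
\end{equation}
Let $K_r=P_{r^\beta}$, with kernel $k_r$. For every $M>0$, with a constant depending on $M$,
\begin{equation}\label{eq:UE}
k_r(x,y)\lesssim e_r(x,y):=\frac{(1+d(x,y)/r)^{-M}}{V(x,r+d(x,y))}.
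\end{equation}

We need two facts from \cite[Sections 3 and 4]{BGK}. First, under (U), PHI is equivalent to the existence of $A\ge1$ such that
\begin{equation}\label{eq:NLE}
k_r(x,y)\gtrsim V(x,r)^{-1}\qquad\text{for }r\ge A\,d(x,y).
\end{equation}
Second, PHI implies H\"older continuity of solutions. Hence there is $\eta\in(0,\frac12]$ with $|k_r(x,z)-k_r(y,z)|\lesssim(d(x,y)/r)^{2\eta}V(x,r)^{-1}$ for $d(x,y)\le r$. Taking the geometric mean with \eqref{eq:UE}, and using \eqref{eq:UE} alone if $d(x,y)>r$, we obtain for every $M$ and all $x,y,z$
\begin{equation}\label{eq:Holder}
|k_r(x,z)-k_r(y,z)|\lesssim\Big(\frac{d(x,y)}r\Big)^{\eta}\big(e_r(x,z)+e_r(y,z)\big).
\end{equation}

The conditions \eqref{eq:BE}--\eqref{eq:LY} do not change if $\cL$ is multiplied by a positive constant. We may therefore normalise $\cL$, and define its truncation $L$ at a scale $0<\eps<\diam E$, by
\[
\cL=\int_0^\infty(K_r-I)\,r^{-\alpha}\dr,\qquad L=L_\eps=\int_\eps^\infty(K_r-I)\,r^{-\alpha}\dr,\qquad\alpha=s\beta.
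\]
The kernel of $\cL$ is still denoted by $J(x,y)$. For the truncated operator we use the notation
\[
J_{xy}=\int_\eps^\infty k_r(x,y)\,r^{-\alpha}\dr,\qquad |xy|=\max\{d(x,y),\eps\},\qquad j(x,r)=\frac{r^{-\alpha}}{V(x,r)}.
\]
As $\int J_{xy}\diff y=\eps^{-\alpha}/\alpha$, the operator $L$ is bounded on $L^2$ and on bounded Borel functions. It is essential that the constants in the next two lemmata depend \emph{neither on $\eps$ nor on $\alpha$}.

\begin{lemma}\label{lem:kernel}
Assume PHI and $\alpha\le1$. There is a number $J_\infty\ge0$ such that
\begin{itemize}
\item[(a)] $j(x,|xy|)\lesssim J_{xy}-J_\infty\lesssim j(x,|xy|)$,
\item[(b)] $|J_{xz}-J_{yz}|\lesssim(|xy|/|xz|)^\eta\,j(x,|xz|)$ whenever $2|xy|\le|xz|$,
\item[(c)] $\int J_{xz}\wedge J_{yz}\diff z\gtrsim\alpha^{-1}|xy|^{-\alpha}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $E$ is unbounded, take $J_\infty=0$. The lower bound follows from \eqref{eq:NLE} on $A|xy|\le r\le2A|xy|$. The upper bound follows from \eqref{eq:UE}, where for $r\ge|xy|$ we use the second part of \eqref{eq:vol}.

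If $R=\diam E<\infty$, let $\lambda\ge2A$ and $J_\infty=\mu(E)^{-1}\int_{\lambda R}^\infty r^{-\alpha}\dr$. As before, the range $r<\lambda R$ contributes to $J_{xy}$ an amount between $c\,j(x,|xy|)$ and $C_\lambda\, j(x,|xy|)$, with $c$ independent of $\lambda$. Since $k_r(\cdot,y)$ has mean value $\mu(E)^{-1}$, \eqref{eq:Holder} gives $|k_r(x,y)-\mu(E)^{-1}|\lesssim(R/r)^\eta\mu(E)^{-1}$ for $r\ge\lambda R$. The contribution of this range therefore differs from $J_\infty$ by at most $C\lambda^{-\eta}j(x,|xy|)$. Now fix $\lambda$ large.

(b) Here $d(x,z)=|xz|$ and $e_r(y,z)\lesssim e_r(x,z)\le(1+|xz|/r)^{-M}V(x,|xz|)^{-1}$. Integrate \eqref{eq:Holder} with $M=3$.

(c) For $r\ge2A|xy|$, both $k_r(x,\cdot)$ and $k_r(y,\cdot)$ are $\gtrsim V(x,r)^{-1}$ on $B(x,r/(2A))$. Hence $\int k_r(x,z)\wedge k_r(y,z)\diff z\gtrsim1$, and we integrate over these $r$.
\end{proof}

To the corners of a triangle $(x,y,z)\in E^3$ we attach the weights
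\[
w_x=J_{xy}J_{xz},\qquad w_y=J_{xy}J_{yz},\qquad w_z=J_{xz}J_{yz}.
\]
Let $w_1\ge w_2\ge w_3$ be these numbers in decreasing order. The \emph{defect} of the triangle is
\[
D=D(x,y,z)=(w_1-w_2)\big(1+\log(w_1/w_3)\big).
\]

\begin{lemma}\label{lem:defect}
Assume PHI and $\alpha\le\eta/4$. Then $\int D\diff z\lesssim\alpha\int w_x\wedge w_y\diff z$ for all $x,y\in E$.
\end{lemma}

\begin{proof}
Let $a\ge b\ge c$ be the values of the kernel on the three sides, so that $D=a(b-c)(1+\log(a/c))$. Let $\ell$ and $R$ be the smallest and the largest of $|xy|,|xz|,|yz|$, and let $J_\ell$ be the value of the kernel on a side of length $\ell$. The numbers $j(\cdot,R)$ at the three corners are comparable.

If $\ell/R$ is below a small constant, then $a=J_\ell$ by Lemma \ref{lem:kernel}(a) and \eqref{eq:vol}, and $b-c\lesssim(\ell/R)^\eta j(x,R)$ by part (b). Otherwise all three lengths are comparable, so that $a\lesssim J_\ell$ and $b-c\le b-J_\infty\lesssim j(x,R)$. In both cases $a/c\lesssim(R/\ell)^{n+1}$, and therefore
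\[
D\lesssim J_\ell\,j(x,R)\,(\ell/R)^{\eta/2}.
\]
We integrate this bound over dyadic annuli. The points $z$ for which $xy$ is a shortest side contribute at most a constant times
\[
J_{xy}\int_{|xz|\ge|xy|}j(x,|xz|)\Big(\frac{|xy|}{|xz|}\Big)^{\eta/2}\diff z\lesssim J_{xy}|xy|^{-\alpha}.
\]
Since $\alpha\le\eta/4$, those for which $xz$ is a shortest side contribute at most a constant times
\[
j(x,|xy|)\int_{|xz|\le|xy|}\big(J_\infty+j(x,|xz|)\big)\Big(\frac{|xz|}{|xy|}\Big)^{\eta/2}\diff z
\lesssim\big(J_\infty+j(x,|xy|)\big)|xy|^{-\alpha}\lesssim J_{xy}|xy|^{-\alpha}.
\]
The case of $yz$ is symmetric. As $w_x\wedge w_y=J_{xy}(J_{xz}\wedge J_{yz})$, the claim follows from Lemma \ref{lem:kernel}(c).
\end{proof}

The following elementary lemma will be applied to two different Bochner forms.

\begin{lemma}\label{lem:triangle}
Let $G_x,G_y,G_z$ be real numbers whose pairwise sums are nonnegative, and let $C_0,H\ge0$. Suppose that for all $\delta\in(0,1]$
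\begin{equation}\label{eq:corner}
G_x+\delta(G_x+G_y)+\delta(G_x+G_z)\ge-C_0\big(1+\log\tfrac1\delta\big)H,
\end{equation}
and that the same holds with the corners permuted. Then, summing over the three pairs of corners,
\[
w_xG_x+w_yG_y+w_zG_z\ge\frac14\sum_{\{v,v'\}}(w_v\wedge w_{v'})(G_v+G_{v'})-3C_0DH.
\]
\end{lemma}

\begin{proof}
We may assume $w_x\ge w_y\ge w_z$. The left-hand side equals
\[
(w_x-w_y)G_x+(w_y-w_z)(G_x+G_y)+\frac{w_z}2\sum_{\{v,v'\}}(G_v+G_{v'}).
\]
By \eqref{eq:corner} with $\delta=w_z/(4w_x)$, the first term is at least $-\frac{w_z}4\big[(G_x+G_y)+(G_x+G_z)\big]-3C_0DH$.
\end{proof}

We close this section with a case in which a direct calculation gives explicit constants. It is not needed for Theorem \ref{thm:main}. For the sub-Laplacian on a Carnot group, Baudoin and Bonnefont \cite[Section 2]{BB} prove that
\begin{equation}\label{eq:BB}
t|\nabla P_tf|^2\le\Lambda_0\Var_t(f),\qquad\Var_t(f):=P_t(f^2)-(P_tf)^2,
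\end{equation}
for $f\in\mathcal C_c^\infty$. Here $\nabla$ is the horizontal gradient and $\Lambda_0\ge\frac12$ depends on the group. For the Heisenberg group $\mathbb H^k$ one has $\Lambda_0=\frac{k+1}{2k}\le1$.

\begin{prop}\label{prop:Carnot}
On a Carnot group, $-(-\Delta)^s$ satisfies $\Gamma_2(f)\ge0$ for all $f\in\mathcal C_c^\infty$ whenever $s\le1/(7\sqrt{\Lambda_0})$.
\end{prop}

\begin{proof}
By the definition of $\Gamma_2$,
\begin{equation}\label{eq:G2}
\Gamma_2(f)=\tfrac14\cL^2(f^2)-\cL(f\cL f)+\tfrac12f\cL^2f+\tfrac12(\cL f)^2.
\end{equation}
We insert $\cL=c\int_0^\infty(P_t-I)t^{-1-s}\diff t$ and expand. This shows that $\Gamma_2(f)$ is a positive multiple of $\iint_{r<t}X(r,t)(rt)^{-1-s}\diff r\diff t$, where
\[
X=v_{r+t}+v_r+v_t-2\Cov_r(f,P_tf)-2\Cov_t(f,P_rf)+\big((P_r-I)(P_t-I)f\big)^2.
\]
Here $v_t=\Var_t(f)$, and $\Cov_t$ is the polarisation of $\Var_t$. We have $2\Cov_t(f,P_rf)\le v_t+\Var_t(P_rf)\le v_t+v_{r+t}$. Moreover, by \eqref{eq:BB},
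\[
\Var_r(P_tf)=2\int_0^rP_\tau|\nabla P_{r+t-\tau}f|^2\diff\tau\le2\Lambda_0\frac rt\,v_{r+t}.
\]
Hence $X\ge v_r-2(2\Lambda_0\frac rt\,v_rv_{r+t})^{1/2}$. Substituting $t=qr$ and applying the Cauchy-Schwarz inequality in $r$, we bound the double integral from below by
\[
\Big(\frac1s-2\sqrt{2\Lambda_0}\int_1^\infty q^{-3/2}(1+q^{-1})^s\diff q\Big)\int_0^\infty v_r\,r^{-2s}\dr .
\]
The last integral is finite because $s<\frac14$. The bracket is at least $s^{-1}-2^{11/4}\sqrt{\Lambda_0}>0$.
\end{proof}

\section{Proof of the Main Result}

In the first three subsections we assume PHI. We prove Bochner inequalities for the bounded operator $L$, uniformly in $\eps$, and then pass to the limit in their semigroup forms. The last subsection contains the converse.

Lemma \ref{lem:triangle} will be used with an absolute constant $C_0\ge3$. By Lemma \ref{lem:defect} we can choose $\alpha_0\le\eta/4$ such that
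\begin{equation}\label{eq:small}
3C_0\int D\diff z\le\frac18\int w_x\wedge w_y\diff z\qquad\text{for all }x,y,\eps\text{ and all }\alpha\le\alpha_0.
\end{equation}
We put $s_0=\alpha_0/\beta$ and fix $\alpha\le\alpha_0$. From now on, constants may depend on $\alpha$, but never on $\eps$.

\subsection{The Pointwise Inequality}

For a Borel function $u$ between two positive constants one has $u\Psi_\Upsilon(\log u)=Lu-uL\log u$, where $\Psi_\Upsilon$ refers to $L$. The iterated operator of \cite{WZ21} is given by
\[
2u\,\Psi_{2,\Upsilon}(\log u)=u\,L\Big(\frac{Lu}u\Big)-L(uL\log u)+Lu\;L\log u.
\]
With $v=e^{(t-\tau)L}u$, differentiation gives
\begin{equation}\label{eq:interp}
\frac{\diff}{\diff\tau}e^{\tau L}\big(v\Psi_\Upsilon(\log v)\big)=2e^{\tau L}\big(v\Psi_{2,\Upsilon}(\log v)\big).
\end{equation}

\begin{prop}\label{prop:Ups}
Let $h(p)=p\log p-p+1\ge0$. For all $x\in E$,
\[
\Psi_{2,\Upsilon}(\log u)(x)\ge\frac1{16}\iint(w_x\wedge w_y)\,h\Big(\frac{u(y)}{u(x)}\Big)\diff y\diff z.
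\]
\end{prop}

\begin{proof}
We may assume $u(x)=1$, and we write $p=u(y)$, $q=u(z)$ and $\varphi(p,q)=p\log q-q+1$. Expanding the definition and symmetrising in $y,z$, we find
\[
4\Psi_{2,\Upsilon}(\log u)(x)=\iint(w_xG_x+w_yG_y+w_zG_z)\diff y\diff z,
\]
where
\[
G_x=\varphi(p,q)+\varphi(q,p),\qquad G_y=\frac qp-1-p\log\frac qp,\qquad G_z=\frac pq-1-q\log\frac pq.
\]
The pairwise sums are nonnegative, since
\[
G_x+G_y=\Big(1+\frac qp\Big)h(p),\quad G_x+G_z=\Big(1+\frac pq\Big)h(q),\quad G_y+G_z=\frac{(p-q)^2}{pq}+(p-q)\log\frac pq.
\]
We verify \eqref{eq:corner} with $H=h(p)+h(q)$. At the corner $y$ it holds because $G_y+h(p)=p\,\Upsilon(\log(q/p^2))\ge0$, and the corner $z$ is symmetric. At the corner $x$ it suffices, again by symmetry, to show
\[
\varphi(p,q)+\delta\,\frac pq\,h(q)\ge-C\big(1+\log\tfrac1\delta\big)H
\]
with an absolute constant $C$. We use $h(p)\ge c\min\{|p-1|,|p-1|^2\}$ and distinguish three cases.

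\underline{$q\ge2$:} Here $\varphi(p,q)\ge-q\ge-Ch(q)$.

\underline{$\frac12\le q\le2$:} Here $\varphi(p,q)=(p-1)\log q-\Upsilon(\log q)\ge-C|p-1||q-1|-C|q-1|^2\ge-CH$.

\underline{$q\le\frac12$:} With $c=h(\frac12)$, the left-hand side is at least $p(\log q+c\delta/q)\ge p\log(c\delta)$. Moreover $p\le C(1+h(p))\le CH$.

Lemma \ref{lem:triangle} and the symmetry in $y,z$ now give
\[
4\Psi_{2,\Upsilon}(\log u)(x)\ge2\iint\Big(\frac14\,w_x\wedge w_y-3C_0D\Big)h(p)\diff y\diff z,
\]
and we conclude by \eqref{eq:small}.
\end{proof}

\subsection{The Entropic Inequality with Finite Dimension}

In this subsection $\rho$ is a Borel function between two positive constants, and $f\in L^2$ is bounded. We write
\[
\rho_x=\rho(x),\qquad g_{xy}=f(y)-f(x),\qquad\theta_{xy}=\theta(\rho_x,\rho_y),\qquad\vartheta_{xy}=\partial_1\theta(\rho_x,\rho_y)>0.
\]
Since $\theta$ is symmetric, concave and homogeneous of degree one,
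\begin{equation}\label{eq:theta}
\vartheta_{xy}\rho_x+\vartheta_{yx}\rho_y=\theta_{xy},\qquad\vartheta_{xy}\,p+\vartheta_{yx}\,q\ge\theta(p,q)\quad\text{for all }p,q>0.
\end{equation}
Let $\cA_\eps$ be the action $\cA$ formed with the truncated kernel. The corresponding Bochner form (cf.\ \cite{EM,Mie}) is
\[
\cB(\rho,f)=\frac12\iint\big[\vartheta_{xy}\,L\rho(x)\,g_{xy}^2+2\theta_{xy}\,g_{xy}\,Lf(x)\big]J_{xy}\diff x\diff y,
\]
and it satisfies
\begin{equation}\label{eq:interp2}
\frac{\diff}{\diff\tau}\cA_\eps\big(e^{\tau L}\rho,e^{(t-\tau)L}f\big)=2\cB\big(e^{\tau L}\rho,e^{(t-\tau)L}f\big).
\end{equation}
All triple integrals below are taken over $E^3$. By the concavity of $\theta$,
\[
b_{xyz}:=\theta_{yz}+\vartheta_{yz}(\rho_x-\rho_y)-\theta_{xz}\ge0.
\]

\begin{prop}\label{prop:Ent}
We have
\[
\cB(\rho,f)\ge\frac1{32}\iiint(w_x\wedge w_y)\Big[\theta_{xy}\,g_{xy}^2+(\vartheta_{xy}+\vartheta_{yx})\rho_z\,g_{xy}^2+b_{xyz}\,g_{yz}^2\Big].
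\]
\end{prop}

\begin{proof}
Symmetrisation gives $12\cB=\iiint(w_xG_x+w_yG_y+w_zG_z)$, with absolute convergence. Here
\[
G_x=\vartheta_{xy}(\rho_z-\rho_x)g_{xy}^2+\vartheta_{xz}(\rho_y-\rho_x)g_{xz}^2+2(\theta_{xy}+\theta_{xz})g_{xy}g_{xz},
\]
and $G_y,G_z$ are obtained by permuting the corners. From $2g_{xy}g_{xz}=g_{xy}^2+g_{xz}^2-g_{yz}^2$ and \eqref{eq:theta} we get
\begin{equation}\label{eq:pair}
G_x+G_y=\big[(\vartheta_{xy}+\vartheta_{yx})\rho_z+\theta_{xy}+\theta_{xz}+\theta_{yz}\big]g_{xy}^2+b_{xyz}\,g_{yz}^2+b_{yxz}\,g_{xz}^2\ge0.
\end{equation}
We verify \eqref{eq:corner} with $H=\theta_{xy}g_{xy}^2+\theta_{xz}g_{xz}^2+\theta_{yz}g_{yz}^2$. Put $\Lambda=1+\log\frac1\delta$.

For $p\ge q$ we have $p/\theta(p,q)=F(\log(p/q))$ with $F(a)=a+a/(e^a-1)$. Since $F\ge1$ and $F'\le1$ on $[0,\infty)$, it follows that $\theta(p,q)\le\Lambda\,\theta(p,\delta q)$. Together with \eqref{eq:theta} this yields
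\[
\Lambda^{-1}\theta_{xy}\le\Lambda^{-1}\theta(\rho_x+\rho_y,\rho_y)\le\theta(\rho_x+\rho_y,\delta\rho_y)\le\vartheta_{xz}(\rho_x+\rho_y)+\delta\vartheta_{zx}\rho_y.
\]
We combine this with $2g_{xy}g_{xz}\ge-\Lambda g_{xy}^2-\Lambda^{-1}g_{xz}^2$, with $G_x+G_z\ge\vartheta_{zx}\rho_yg_{xz}^2$ and with $\vartheta_{xz}\rho_x\le\theta_{xz}$. The result is
\[
\vartheta_{xz}(\rho_y-\rho_x)g_{xz}^2+2\theta_{xy}g_{xy}g_{xz}+\delta(G_x+G_z)\ge-2\theta_{xz}g_{xz}^2-\Lambda\theta_{xy}g_{xy}^2.
\]
Adding the same inequality with $y$ and $z$ exchanged proves \eqref{eq:corner}. By Lemma \ref{lem:triangle}, symmetry, \eqref{eq:small} and \eqref{eq:pair},
\[
12\cB\ge3\iiint\Big[\frac14(w_x\wedge w_y)(G_x+G_y)-3C_0D\,\theta_{xy}g_{xy}^2\Big]\ge\frac38\iiint(w_x\wedge w_y)(G_x+G_y).
\]
Another application of \eqref{eq:pair} completes the proof.
\end{proof}

The last two terms in Proposition \ref{prop:Ent} are responsible for the finite dimension. They control the oscillation of $f$ around $x$, with a weight that is large if $\rho$ drops well below $\rho_x$ near $x$. Let $O(x,r)$ be the variance of $f$ with respect to the normalised measure on $B(x,r)$, and put
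\[
F_x=\{y:2\rho_y\le\rho_x\},\qquad W(x,r)=1+\int_{F_x\cap B(x,r)}\Big(\frac r{|xy|}\Big)^{\alpha/2}\frac{\diff y}{V(x,|xy|)}.
\]
Note that $W$ is nondecreasing in $r$.

\begin{lemma}\label{lem:coercive}
We have $\displaystyle\int\rho_x\int_\eps^\infty r^{-2\alpha}\,W(x,r)\,O(x,r)\dr\diff x\lesssim\cB(\rho,f)$.
\end{lemma}

\begin{proof}
Let $R=\max\{|xy|,|xz|\}$. Lemma \ref{lem:kernel}(a) gives $w_y\wedge w_z\gtrsim j(x,R)^2$ and $w_x\wedge w_y\gtrsim j(x,|xy|)j(x,R)$. We exchange $x$ and $z$ in the second term of Proposition \ref{prop:Ent} and obtain
\begin{equation}\label{eq:two}
\cB\gtrsim\iiint\Big[j(x,R)^2(\vartheta_{yz}+\vartheta_{zy})\rho_x+j(x,|xy|)\,j(x,R)\,b_{xyz}\Big]g_{yz}^2.
\end{equation}
Let $\lambda=\max\{0,\log(\rho_y/\rho_z)\}$. We have $\vartheta_{yz}+\vartheta_{zy}\ge1$ by \eqref{eq:theta}, and $\vartheta_{zy}=\int_0^1a(\rho_y/\rho_z)^{1-a}\diff a$. Hence $\vartheta_{yz}+\vartheta_{zy}\gtrsim e^{\lambda/2}$.

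Now let $y\in F_x$. Taylor's formula, with the outer integral restricted to $p\le\frac32\rho_y$ for the estimate, gives
\[
b_{xyz}=\int_{\rho_y}^{\rho_x}\frac{\rho_x-p}p\int_0^1a(1-a)\Big(\frac{\rho_z}p\Big)^{1-a}\diff a\diff p\gtrsim\frac{\rho_x}{(1+\lambda)^2}.
\]
If $e^{\lambda/2}\ge j(x,|xy|)/j(x,R)$, then the first term in the bracket of \eqref{eq:two} is $\gtrsim j(x,|xy|)j(x,R)\rho_x$. Otherwise $(1+\lambda)^2\lesssim(R/|xy|)^{\alpha/2}$ by \eqref{eq:vol}, and we use the second term. Consequently
\begin{equation}\label{eq:three}
\cB\gtrsim\iiint\rho_x\Big[j(x,R)^2+\one_{F_x}(y)\,j(x,|xy|)\,j(x,R)\Big(\frac{|xy|}R\Big)^{\alpha/2}\Big]g_{yz}^2.
\end{equation}
For the two summands of $W$ we use, respectively,
\[
O(x,r)\le\frac1{V(x,r)^2}\iint_{B(x,r)^2}g_{yz}^2\diff y\diff z,\qquad O(x,r)\le\frac1{V(x,r)}\int_{B(x,r)}g_{yz}^2\diff z,
\]
where the second bound holds for every $y$. In both cases only radii $r\ge R$ occur. Integrating first over these $r$ produces, up to constants, the two terms of \eqref{eq:three}.
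\end{proof}

Let $S_r=K_r-K_r^2$. By the spectral theorem and scaling, there is $c_s>0$ such that $\cL=-c_s\int_0^\infty S_r^2\,r^{-\alpha}\dr$. We define a second truncation of $\cL$ by
\[
\widetilde L=\widetilde L_\eps=-c_s\int_\eps^\infty S_r^2\,r^{-\alpha}\dr.
\]

\begin{prop}\label{prop:dim}
There is $N<\infty$, independent of $\eps$, such that
\[
\cB(\sigma+\delta,f)\ge\frac1N\Big(\int\sigma\,\widetilde Lf\diff\mu\Big)^2
\]
for all bounded probability densities $\sigma$, all $\delta>0$ and all bounded $f\in L^2$.
\end{prop}

\begin{proof}
Put $\rho=\sigma+\delta$. With the Markov operator $\bar S_r=\frac12(K_r+K_r^2)$, we define
\[
\Omega(x,r)=\bar S_r\big[(S_rf)^2\big](x),\qquad Y=\int\rho_x\int_\eps^\infty r^{-2\alpha}\,W(x,r)\,\Omega(x,r)\dr\diff x.
\]
We will show that $Y\lesssim\cB(\rho,f)$ and $|\int\sigma\widetilde Lf\diff\mu|\lesssim Y^{1/2}$.

\underline{Step 1: The bound for $Y$.} By Jensen's inequality, $(S_rf)^2(v)\le\iint p_{r^\beta}(v,y)\,p_{2r^\beta}(v,z)\,g_{yz}^2\diff y\diff z$. We integrate in $v$ against the kernel of $\bar S_r$ and use \eqref{eq:UE} and \eqref{eq:vol}. This gives
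\[
\Omega(x,r)\lesssim\frac1{V(x,r)^2}\iint\Big(1+\frac{d(x,y)+d(x,z)}r\Big)^{-2n-3}g_{yz}^2\diff y\diff z\lesssim\sum_{k\ge0}8^{-k}O(x,2^kr).
\]
Since $W(x,r)\le W(x,2^kr)$ and $\sum_k8^{-k}4^{k\alpha}<\infty$, Lemma \ref{lem:coercive} yields $Y\lesssim\cB(\rho,f)$.

\underline{Step 2: A bound for the weight.} Let $a(x,r)=\bar S_rK_r\one_{F_x}(x)\in[0,1]$. We claim that
\begin{equation}\label{eq:weight}
\int_\eps^\infty\frac{a(x,r)}{W(x,r)}\dr\lesssim1.
\end{equation}
Fix $x$ and put $Z(r)=\int_\eps^ra(x,q)\frac{\diff q}q$. Since $Z(r)-Z(q)\le\log(r/q)$ for $q\le r$,
\[
\frac12Z(r)^2=\int_\eps^r\big(Z(r)-Z(q)\big)a(x,q)\frac{\diff q}q\lesssim\int_{F_x}\int_\eps^r\Big(\frac rq\Big)^{\alpha/2}e_q(x,y)\frac{\diff q}q\diff y,
\]
where we take $M=2$ in \eqref{eq:UE}. For $y\in B(x,r)$ the inner integral is $\lesssim(r/|xy|)^{\alpha/2}V(x,|xy|)^{-1}$. The remaining $y$ contribute $\lesssim1$, because $\int_{E\setminus B(x,r)}e_q(x,y)\diff y\lesssim(q/r)^2$. Thus $(1+Z)^2\lesssim W$. The left-hand side of \eqref{eq:weight} is therefore $\lesssim\int_\eps^\infty Z'(1+Z)^{-2}\diff r\le1$.

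\underline{Step 3: Level sets.} Let $U_\tau=\{\rho>\tau\}$, so that $\sigma=\int_\delta^\infty\one_{U_\tau}\diff\tau$. Then
\[
\Big|\int\sigma\,\widetilde Lf\diff\mu\Big|\le c_s\int_\delta^\infty\!\!\int_\eps^\infty\!\!\int|S_r\one_{U_\tau}|\;r^{-\alpha}|S_rf|\diff\mu\dr\diff\tau.
\]
We insert the factor $1=K_r\one_{U_{\tau/2}}+K_r\one_{E\setminus U_{\tau/2}}$ and call the two resulting integrals $I_1$ and $I_2$.

The spectral theorem gives $\int_0^\infty\|S_r\one_{U_\tau}\|_2^2\dr\lesssim\mu(U_\tau)$, and we have $\int_\delta^\infty\mu(U_\tau)\diff\tau=1$. Furthermore $\int_0^\infty(K_r\one_{U_{\tau/2}})^2\diff\tau\le2K_r\rho$. By the Cauchy-Schwarz inequality,
\[
I_1^2\lesssim\int_\eps^\infty\!\!\int K_r\rho\;r^{-2\alpha}(S_rf)^2\diff\mu\dr\le2Y.
\]
In $I_2$ we use $|S_r\one_{U_\tau}|\le2\bar S_r\one_{U_\tau}$ and move $\bar S_r$ to the other factors. For $x\in U_\tau$ we have $E\setminus U_{\tau/2}\subset F_x$, and hence
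\[
\bar S_r\big[K_r\one_{E\setminus U_{\tau/2}}\cdot|S_rf|\big](x)\le a(x,r)^{1/2}\,\Omega(x,r)^{1/2}.
\]
The right-hand side does not depend on $\tau$. Using $\sigma\le\rho$ and \eqref{eq:weight}, we conclude that
\[
I_2\lesssim\int\sigma(x)\int_\eps^\infty r^{-\alpha}a^{1/2}\Omega^{1/2}\dr\diff x\le\Big(\int\sigma(x)\int_\eps^\infty\frac aW\dr\diff x\Big)^{1/2}Y^{1/2}\lesssim Y^{1/2}.\qedhere
\]
\end{proof}

\subsection{Curvature and Li-Yau Inequalities for the Full Operator}

We now remove the truncation.

\begin{mythm}\label{thm:forward}
Assume PHI and let $s\le s_0$. Then $\cL$ satisfies \eqref{eq:BE}, \eqref{eq:Ups} and \eqref{eq:Ent} with a finite $N$. Moreover, $\Gamma_2(f)\ge0$ everywhere for all bounded Lipschitz functions $f$.
\end{mythm}

\begin{proof}
Let $Q_t^\eps=e^{tL_\eps}$, and write $L_\eps=-\phi_\eps(-\Delta)$ and $\widetilde L_\eps=-\widetilde\phi_\eps(-\Delta)$. Both symbols increase to that of $-\cL$ as $\eps\to0$, and $0\le\widetilde\phi_\eps\le c_s\phi_\eps$. Hence $Q_t^\eps\to Q_t$ and $\widetilde L_\eps Q_t^\eps\to\cL Q_t$ strongly in $L^2$. For the finitely many functions involved below, we pass to a sequence $\eps\to0$ along which the convergence also holds almost everywhere.

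Let $\rho$ be a bounded probability density and $f\in\cF$. We apply \eqref{eq:interp2} to $\rho+\delta$, and Proposition \ref{prop:dim} with $\sigma=Q_\tau^\eps\rho$. The integral $\int Q^\eps_\tau\rho\;\widetilde LQ^\eps_{t-\tau}f\diff\mu$ does not depend on $\tau$. Integrating over $\tau\in[0,t]$ and letting $\delta\to0$, we find
\[
\cA_\eps(\rho,Q_t^\eps f)+\frac{2t}N\Big(\int\rho\,\widetilde L_\eps Q_t^\eps f\diff\mu\Big)^2\le\cA_\eps(Q_t^\eps\rho,f)\le\cA(Q_t^\eps\rho,f).
\]
Fatou's lemma on the left and dominated convergence on the right give \eqref{eq:Ent}.

Let $u\in\cF_+$, so that $u\Psi_\Upsilon(\log u)\in L^1$. Denote the truncated version of $\Psi_\Upsilon$ by $\Psi_\Upsilon^\eps\le\Psi_\Upsilon$. By \eqref{eq:interp} and Proposition \ref{prop:Ups},
\[
\int\rho\;Q_t^\eps u\;\Psi_\Upsilon^\eps(\log Q_t^\eps u)\diff\mu\le\int Q_t^\eps\rho\;u\,\Psi_\Upsilon(\log u)\diff\mu.
\]
The same limit procedure gives \eqref{eq:Ups}, as $\rho$ is arbitrary. If we insert $u=1+\lambda f$ in \eqref{eq:Ups}, divide by $\lambda^2$ and let $\lambda\to0$, we obtain \eqref{eq:BE}.

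Linearising Proposition \ref{prop:Ups} in the same way shows that $L_\eps$ satisfies $\Gamma_2\ge0$ pointwise. Let $\mathcal C^\gamma$ be the algebra of bounded $\gamma$-H\"older functions, and $\mathcal C^0$ that of bounded continuous functions. By \eqref{eq:UE} and \eqref{eq:Holder}, we have $\|K_r-I\|_{\mathcal C^\gamma\to\mathcal C^0}\lesssim1\wedge r^\gamma$ and $\|K_r\|_{\mathcal C^\eta\to\mathcal C^\eta}\lesssim1$. It follows that $\|K_r-I\|_{\mathcal C^\eta\to\mathcal C^{\eta/2}}\lesssim1\wedge r^{\eta/2}$. Since $\alpha\le\eta/4$, the operators $L_\eps$ converge to $\cL$ in norm, both from $\mathcal C^\eta$ to $\mathcal C^{\eta/2}$ and from $\mathcal C^{\eta/2}$ to $\mathcal C^0$. For $f\in\mathcal C^\eta$ we may therefore pass to the limit in \eqref{eq:G2}.
\end{proof}

\begin{remark}\label{rem:positive}
Let $E$ be bounded. Lemma \ref{lem:kernel}(c) gives $\int w_x\wedge w_y\diff z\ge16\kappa J_{xy}$ with $\kappa=c\,(\diam E)^{-\alpha}>0$. By Propositions \ref{prop:Ups} and \ref{prop:Ent}, $L_\eps$ then satisfies $\Gamma_2\ge\kappa\Gamma$ and $\cB\ge\kappa\cA_\eps$. The preceding proof shows that $\Gamma_2(f)\ge\kappa\Gamma(f)$ for Lipschitz $f$, and that $\cA(\rho,Q_tf)\le e^{-2\kappa t}\cA(Q_t\rho,f)$ for $f\in\cF$.
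\end{remark}

As in \cite{WZ23}, the Li-Yau inequality is obtained from kernel estimates. Recall that the density of the one-sided $s$-stable law is smooth on $\R$ and positive exactly on $(0,\infty)$. There it equals $\tau^{-1}$ times an entire function of $\tau^{-s}$ with a simple zero at the origin, see \cite[Section 14]{Sat}. For every $s\in(0,1)$, the subordination formula therefore reads
\begin{equation}\label{eq:sub}
Q_t=\int_0^\infty m\big(r/t^{1/\alpha}\big)K_r\dr.
\end{equation}
Here $m\ge0$, $m(\xi)\gtrsim\xi^{-\alpha}$ for $\xi\ge1$, and $m(\xi)+|\xi m'(\xi)|\lesssim\min\{\xi^M,\xi^{-\alpha}\}$ for every $M$.

\begin{prop}\label{prop:LY}
Assume PHI and let $s\le s_0$. Then $\cL$ satisfies \eqref{eq:LY}.
\end{prop}

\begin{proof}
Let $R=t^{1/\alpha}$ and let $q_t$ be the kernel of $Q_t$. Inserting \eqref{eq:UE}--\eqref{eq:Holder} into \eqref{eq:sub} shows that $q_t(x,z)$ is comparable to $t\,j(x,R+d(x,z))$, that $t|\partial_tq_t|\lesssim q_t$, and that
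\[
|q_t(x,z)-q_t(y,z)|\lesssim(d(x,y)/R)^\eta q_t(x,z)\qquad\text{for }d(x,y)\le R.
\]
Put $v=Q_tu$ and $r=d(x,y)$. It follows that $t|\partial_t\log v|\lesssim1$, that $Q_tv=Q_{2t}u\lesssim v$, and that $v(x)\lesssim(1+r/R)^{n+1}v(y)$. Hence
\[
\Upsilon\Big(\log\frac{v(y)}{v(x)}\Big)\lesssim\begin{cases}(r/R)^{2\eta},&r\le R,\\ v(y)/v(x)+\log(2r/R),&r>R.\end{cases}
\]
By \eqref{eq:UE} we have $J(x,y)\lesssim j(x,r)$, and this is $\lesssim q_t(x,y)/t$ for $r>R$. Integration in $y$ gives $\Psi_\Upsilon(\log v)\lesssim R^{-\alpha}+Q_tv/(tv)\lesssim1/t$.
\end{proof}

\subsection{From Curvature to the Harnack Inequality}

We now assume only (U), and $s\in(0,1)$ is arbitrary. The difficulty is that no pointwise lower bound for $J$ is available.

\begin{mythm}\label{thm:converse}
Suppose that $\cL$ satisfies one of \eqref{eq:BE}--\eqref{eq:LY}, where $N=\infty$ is allowed. Then
\begin{equation}\label{eq:goal}
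|P_tf(x)-P_tf(y)|\lesssim\big(d(x,y)^\beta/t\big)^{s/2}\|f\|_\infty
\end{equation}
for all bounded $f\in L^2$, and $\Delta$ satisfies PHI.
\end{mythm}

\begin{proof}
\underline{Step 1: An energy bound for $Q_t$.} We claim that for all balls $B$ and all $f\in\cF$,
\begin{equation}\label{eq:energy}
\iint_{B\times B}\big(Q_tf(y)-Q_tf(z)\big)^2J(y,z)\diff y\diff z\lesssim\frac{\mu(B)}t\|f\|_\infty^2.
\end{equation}
We may assume $\|f\|_\infty=1$. With $\rho=\one_B/\mu(B)$, the claim says that $\cA(\rho,Q_tf)\lesssim1/t$. The logarithmic mean is at most the arithmetic mean, so $\cA(\sigma,\cdot)\le\int\sigma\,\Gamma(\cdot)\diff\mu$ for every density $\sigma$. Differentiating $\tau\mapsto\int Q_\tau\rho\,(Q_{t-\tau}f)^2\diff\mu$ gives the usual identity
\[
2\int_0^t\!\int Q_\tau\rho\;\Gamma(Q_{t-\tau}f)\diff\mu\diff\tau=\int\rho\,\big(Q_t(f^2)-(Q_tf)^2\big)\diff\mu\le1.
\]
Under either \eqref{eq:BE} or \eqref{eq:Ent}, the inner integral on the left is at least $\cA(\rho,Q_tf)$, and the claim follows. Condition \eqref{eq:Ups} implies \eqref{eq:BE} by linearisation. Under \eqref{eq:LY} we take $u=2+f$. Then $|\partial_t\log Q_tu|\lesssim1/t$ by \eqref{eq:sub}, so that $\Gamma(Q_tf)\lesssim\Psi_\Upsilon(\log Q_tu)\lesssim1/t$. This again gives the claim.

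\underline{Step 2: An energy bound for $P_t$.} Let $\tau\le t$. By the spectral theorem,
\[
|p_{t+\tau}(x,y)-p_t(x,y)|\lesssim\frac\tau t\,\|p_{t/3}(x,\cdot)\|_2\,\|p_{t/3}(y,\cdot)\|_2\lesssim\frac\tau t\,\big(V(x,t^{1/\beta})V(y,t^{1/\beta})\big)^{-1/2}.
\]
Fix $s'\in(s,1)$. A weighted geometric mean of this bound and \eqref{eq:UE} gives $\|P_{t+\tau}-P_t\|_{\infty\to\infty}\lesssim(\tau/t)^{s'}$. It follows that $\|\cL P_t\|_{\infty\to\infty}\lesssim t^{-s}$.

Let $f\in L^2$ with $\|f\|_\infty\le1$. The function
\[
\tilde f=e^{-t^s\cL}P_tf=P_tf+\sum_{k\ge1}\frac{t^{sk}}{k!}\big(-\cL P_{t/k}\big)^kf
\]
lies in the domain of $\cL$ by the spectral theorem, and $\|\tilde f\|_\infty\le1+\sum_k(Ck^s)^k/k!\lesssim1$. The function $u=P_tf=Q_{t^s}\tilde f$ is continuous by (U). Applying \eqref{eq:energy} to $\tilde f$, we get
\begin{equation}\label{eq:energy2}
\iint_{B\times B}\big(u(y)-u(z)\big)^2J(y,z)\diff y\diff z\lesssim\mu(B)\,t^{-s}.
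\end{equation}

\underline{Step 3: H\"older continuity on average.} Let $\bar P_\tau=\frac1{\log2}\int_\tau^{2\tau}P_q\frac{\diff q}q$. Fix $x\in E$ and put $F=|u-u(x)|$. We claim that
\begin{equation}\label{eq:average}
\bar P_\tau F(x)\lesssim(\tau/t)^{s/2}\qquad\text{for all }\tau>0.
\end{equation}
Let $\pi$ be the probability measure on $E\times E$ with density
\[
\frac1{\log2}\int_\tau^{2\tau}p_q(x,y)\,p_q(y,z)\frac{\diff q}q\lesssim\frac{\tau^sJ(y,z)}{V(x,\tau^{1/\beta})}.
\]
Its marginals are $\bar P_\tau(x,\cdot)$ and $\bar P_{2\tau}(x,\cdot)$. With $B_k=B(x,2^k\tau^{1/\beta})$, the mass of $\pi$ outside $B_k\times B_k$ is $\lesssim2^{-k(n+2)}$ by \eqref{eq:UE}. We apply the Cauchy-Schwarz inequality and \eqref{eq:energy2} on $B_0^2$ and on each of the sets $B_k^2\setminus B_{k-1}^2$. This gives
\[
|\bar P_{2\tau}F(x)-\bar P_\tau F(x)|\le\int|u(y)-u(z)|\diff\pi\lesssim\sum_{k\ge0}2^{-k(n+2)/2}\,2^{kn/2}\Big(\frac\tau t\Big)^{s/2}\lesssim\Big(\frac\tau t\Big)^{s/2}.
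\]
Since $\bar P_\tau F(x)\to F(x)=0$ as $\tau\to0$, summation over the times $2^{-i}\tau$ proves \eqref{eq:average}.

\underline{Step 4: Counting along a geodesic.} Let $\gamma$ be a geodesic from $x$ to $y\ne x$, and let $\tau=d(x,y)^\beta$. For $z\in\gamma$, denote the density of $\bar P_\tau(z,\cdot)$ by $\chi_z$. By \eqref{eq:UE} and \eqref{eq:vol}, there are a ball $B$ and a constant $1\le C_1\lesssim1$ such that $\int_B\chi_z\diff\mu\ge\frac12$ and $\chi_z\le C_1/\mu(B)$ for all $z\in\gamma$.

We call $z,z'\in\gamma$ separated if $\int\chi_z\wedge\chi_{z'}\diff\mu<1/(8C_1)$. If $z_1,\dots,z_k$ are pairwise separated, then
\[
\frac{k^2}4\le\mu(B)\int\Big(\sum_i\chi_{z_i}\Big)^2\diff\mu\le C_1\sum_{i,l}\int\chi_{z_i}\wedge\chi_{z_l}\diff\mu\le C_1k+\frac{k^2}8,
\]
so that $k\le8C_1$. Choose a maximal such family. For every $z\in\gamma$ there is then some $z_i$ which is not separated from $z$. By \eqref{eq:average},
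\[
\frac{|u(z)-u(z_i)|}{8C_1}\le\int|u-u(z)|\,\chi_z\diff\mu+\int|u-u(z_i)|\,\chi_{z_i}\diff\mu\lesssim\Big(\frac\tau t\Big)^{s/2}.
\]
Thus $u(\gamma)$ is covered by at most $8C_1$ intervals of length $\lesssim(\tau/t)^{s/2}$. Since $u$ is continuous, $u(\gamma)$ is itself an interval. This proves \eqref{eq:goal}.

\underline{Step 5: Conclusion.} The passage from H\"older continuity to a lower bound is standard, cf.\ \cite{BCF}. Let $r=t^{1/\beta}$. By conservativeness and \eqref{eq:UE}, the density $p_t(x,\cdot)$ has mass at least $\frac12$ on $B(x,Cr)$. Hence $p_{2t}(x,x)=\|p_t(x,\cdot)\|_2^2\gtrsim V(x,r)^{-1}$. Applying \eqref{eq:goal} to $f=p_t(x,\cdot)$ gives
\[
|p_{2t}(x,x)-p_{2t}(x,y)|\lesssim(d(x,y)/r)^{\alpha/2}\,V(x,r)^{-1}.
\]
Therefore \eqref{eq:NLE} holds for large $A$, and PHI follows.
\end{proof}

\begin{remark}\label{rem:sharp}
On a geodesic space, a function which is H\"older continuous with exponent larger than one is constant. By \eqref{eq:goal}, each of the conditions \eqref{eq:BE}--\eqref{eq:LY} thus forces $s\le2/\beta$. In particular, on a fractal with $\beta>2$ which satisfies PHI, the fractional Laplacian has nonnegative curvature for small $s$, but not for $s$ close to one.
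\end{remark}

\begin{thebibliography}{SWZ20}

\bibitem[BB16]{BB} F.~Baudoin and M.~Bonnefont. Reverse Poincar\'e inequalities, isoperimetry, and Riesz transforms in Carnot groups. \emph{Nonlinear Anal.}, 131:48--59, 2016.

\bibitem[BCF16]{BCF} F.~Bernicot, T.~Coulhon, and D.~Frey. Gaussian heat kernel bounds through elliptic Moser iteration. \emph{J. Math. Pures Appl.}, 106:995--1037, 2016.

\bibitem[B\'E85]{BE} D.~Bakry and M.~\'Emery. Diffusions hypercontractives. In \emph{S\'eminaire de probabilit\'es XIX}, Lecture Notes in Math. 1123, pages 177--206. Springer, 1985.

\bibitem[BGK12]{BGK} M.~T. Barlow, A.~Grigor'yan, and T.~Kumagai. On the equivalence of parabolic Harnack inequalities and heat kernel estimates. \emph{J. Math. Soc. Japan}, 64:1091--1146, 2012.

\bibitem[BGL14]{BGL} D.~Bakry, I.~Gentil, and M.~Ledoux. \emph{Analysis and geometry of Markov diffusion operators}. Springer, 2014.

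\bibitem[CG26]{CG} M.~Caselli and L.~Gennaioli. A new Duhamel-type principle with applications to geometric (in)equalities. arXiv:2603.29823, 2026.

\bibitem[EKS15]{EKS} M.~Erbar, K.~Kuwada, and K.-T. Sturm. On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces. \emph{Invent. Math.}, 201:993--1071, 2015.

\bibitem[EM12]{EM} M.~Erbar and J.~Maas. Ricci curvature of finite Markov chains via convexity of the entropy. \emph{Arch. Ration. Mech. Anal.}, 206:997--1038, 2012.

\bibitem[EMT15]{EMT} M.~Erbar, J.~Maas, and P.~Tetali. Discrete Ricci curvature bounds for Bernoulli-Laplace and random transposition models. \emph{Ann. Fac. Sci. Toulouse Math.}, 24:781--800, 2015.

\bibitem[Erb14]{Erb} M.~Erbar. Gradient flows of the entropy for jump processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 50:920--945, 2014.

\bibitem[FMS19]{FMS} T.~Ferguson, T.~Mei, and B.~Simanek. $H^\infty$-calculus for semigroup generators on BMO. \emph{Adv. Math.}, 347:408--441, 2019.

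\bibitem[Gar19]{Gar} N.~Garofalo. Fractional thoughts. \emph{Contemp. Math.}, 723:1--135, 2019.

\bibitem[Gri91]{Gri91} A.~Grigor'yan. The heat equation on noncompact Riemannian manifolds. \emph{Mat. Sb.}, 182:55--87, 1991.

\bibitem[Gri94]{Gri94} A.~Grigor'yan. Heat kernel upper bounds on a complete non-compact manifold. \emph{Rev. Mat. Iberoamericana}, 10:395--452, 1994.

\bibitem[Jui09]{Jui} N.~Juillet. Geometric inequalities and generalized Ricci bounds in the Heisenberg group. \emph{Int. Math. Res. Not.}, (13):2347--2373, 2009.

\bibitem[LY86]{LY} P.~Li and S.-T. Yau. On the parabolic kernel of the Schr\"odinger operator. \emph{Acta Math.}, 156:153--201, 1986.

\bibitem[Mie13]{Mie} A.~Mielke. Geodesic convexity of the relative entropy in reversible Markov chains. \emph{Calc. Var. Partial Differential Equations}, 48:1--31, 2013.

\bibitem[Sat99]{Sat} K.~Sato. \emph{L\'evy processes and infinitely divisible distributions}. Cambridge University Press, 1999.

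\bibitem[SC92]{SC} L.~Saloff-Coste. A note on Poincar\'e, Sobolev, and Harnack inequalities. \emph{Int. Math. Res. Not.}, (2):27--38, 1992.

\bibitem[SWZ20]{SWZ} A.~Spener, F.~Weber, and R.~Zacher. The fractional Laplacian has infinite dimension. \emph{Comm. Partial Differential Equations}, 45:57--75, 2020.

\bibitem[WZ21]{WZ21} F.~Weber and R.~Zacher. The entropy method under curvature-dimension conditions in the spirit of Bakry-\'Emery in the discrete setting of Markov chains. \emph{J. Funct. Anal.}, 281:109061, 2021.

\bibitem[WZ23]{WZ23} F.~Weber and R.~Zacher. Li-Yau inequalities for general non-local diffusion equations via reduction to the heat kernel. \emph{Math. Ann.}, 385:393--419, 2023.

\bibitem[Zac26]{Zac} R.~Zacher. Li-Yau and Harnack estimates for nonlocal diffusion problems. arXiv:2604.00645, 2026.

\end{thebibliography}

\end{document}
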